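\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,stmaryrd,hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{assumption}[theorem]{Assumption}
\newcommand{\R}{\mathbb R}
\newcommand{\B}{\mathbf B}
\newcommand{\e}{\mathbf e}
\newcommand{\p}{\mathbf p}
\newcommand{\AQ}{\mathcal A_Q}
\newcommand{\FQ}{\mathfrak F_Q}
\newcommand{\Sf}{\mathfrak S}
\newcommand{\eps}{\varepsilon}
\newcommand{\step}[1]{\smallskip\noindent\emph{#1}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\spt}{spt}
\DeclareMathOperator{\Sing}{Sing}
\DeclareMathOperator{\Lip}{Lip}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dv}{div}

\title{A short proof of the Hausdorff measure bound for density-$Q$
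flat singularities of minimizing integral currents}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Caldini and Skorobogatova showed that, for an $m$-dimensional area-minimizing
integral current of any codimension in a Riemannian manifold, the flat singular
points of locally highest density have locally finite $\mathcal H^{m-2}$ measure.
We give a proof which needs neither the singularity degree, nor conical excess
decay, nor the Naber--Valtorta theory. It also gives a local $(m-2)$-dimensional
Minkowski content bound for all singular points of that density, flat or not.
\end{abstract}

\tableofcontents

\section{Introduction}

The interior singular set of an $m$-dimensional area-minimizing integral current
has dimension at most $m-2$, and it is not known whether its $(m-2)$-dimensional
measure is locally finite. Caldini \& Skorobogatova \cite{CS} proved local
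finiteness for the flat singular points of locally highest density. Their proof
builds on the three articles \cite{DSk1,DSk2,DMS} and on the work of Naber \&
Valtorta \cite{NV1,NV2}. The purpose of this article is to derive their theorem
directly from the classical theory of Almgren and De Lellis \& Spadaro. The
setting is that of \cite{CS}.

\setcounter{theorem}{-1}
\begin{assumption}\label{a:main}
Let $m\ge2$, $n\ge\bar n\ge2$ and $Q\ge2$ be integers, and let
$\kappa_0\in(0,1)$. The set $\Sigma\subset\R^{m+n}$ is a $C^{3,\kappa_0}$
submanifold of dimension $m+\bar n$. In $\B_{7\sqrt m}$ it is the graph, over
each of its tangent spaces, of a map $\Psi$ with
$\|D\Psi\|_{C^{2,\kappa_0}}\le\bar\eps\le1$. The $m$-dimensional integral
current $T$ has no boundary in $\B_{7\sqrt m}$ and minimizes area in
$\Sigma\cap\B_{7\sqrt m}$.
\end{assumption}

We write $\Sing(T)$ for the interior singular set and $\Theta(T,\cdot)$ for the
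density. The images of $T$ and $\Sigma$ under $q\mapsto(q-x)/r$ are $T_{x,r}$ and
$\Sigma_{x,r}$. The set $\FQ(T)$ consists of the singular points at which some
tangent cone is a plane of multiplicity $Q$. Ambient balls are denoted by $\B_r$,
balls in an $m$-plane by $B_r$, and the tilt excess by
\[
\mathbf E(T,\B_r(x),\pi)=\frac1{2\omega_mr^m}\int_{\B_r(x)}|\vec T-\vec\pi|^2\,d\|T\|.
\]
Unless stated otherwise, constants depend only on $m,n,\bar n,Q,\kappa_0$.

\begin{theorem}[Caldini--Skorobogatova]\label{t:CS}
There is $\eps>0$ with the following property. Let $T$, $\Sigma$ satisfy
Assumption \ref{a:main}, with $0\in\FQ(T)$. Suppose that the projection of
$T\llcorner\B_{6\sqrt m}$ to a plane $\pi_0$ has multiplicity $Q$ on $B_2$, and
that $\bar\eps^2+\mathbf E(T,\B_{6\sqrt m},\pi_0)\le\eps^2$. Then
\[
\mathcal H^{m-2}(\FQ(T)\cap\B_1)<\infty .
\]
\end{theorem}

This is \cite[Theorem 1.2]{CS} with its localization written out: small excess
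is the standing Assumption 2.1 of that article, and the bound concerns an
interior ball. The hypotheses hold after rescaling around any point of $\FQ(T)$.
We prove the following stronger statement.

\begin{theorem}\label{t:main}
There is $\eta_0>0$ with the following property. Let $T$, $\Sigma$ satisfy
Assumption \ref{a:main}, and let $Z\subset\Sing(T)$ be a compact set on which
$Q\le\Theta(T,\cdot)<Q+\eta_0$. Then the $r$-neighborhood of $Z$ in $\R^{m+n}$
satisfies
\[
|\B_r(Z)|\le C(T,Z)\,r^{n+2}\qquad\text{for all }r\in(0,1].
\]
\end{theorem}

\begin{remark}
Theorem \ref{t:main} includes the local Minkowski content bound for the whole of
$\FQ(T)$, which is left open in \cite{CS}. The constant has to depend on $T$:
the curves $\{w^2=\epsilon\prod_{i\le N}(z-z_i)^3\}\subset\mathbb C^2$ have $N$
flat singular points of density $2$ and arbitrarily small excess. We neither use
nor reprove the auxiliary result \cite[Theorem 1.5]{CS}, that points of low
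singularity degree are $\mathcal H^{m-2}$-negligible.
\end{remark}

\subsection{Previous literature}

The dimension bound is due to Almgren \cite{Alm} and was revisited by De Lellis
\& Spadaro \cite{DS0,DSc,DS1,DS2,DS3}. Rectifiability was proved by De Lellis,
Minter \& Skorobogatova \cite{DSk1,DSk2,DMS} and, independently, by Krummel \&
Wickramasekera, see \cite{KW1,KW3,KW4}. In the Euclidean case the latter authors
split the singular set locally into finitely many locally compact sets of locally
finite measure. These sets need not be closed, so Theorem \ref{t:CS} does not
follow.

In \cite{CS} the set $\FQ(T)$ is divided according to the singularity degree.
Points of low degree are treated with the conical excess decay theorem of
\cite{DMS}. The others are treated with a uniform tilt excess decay, a sequence
of center manifolds at each point, and the Reifenberg theorem and covering
argument of \cite{NV1}, as adapted in \cite{DMSV,DSk2}.

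Several ideas below come from earlier work.
\begin{itemize}
\item The principle that the drop of a monotone quantity controls the squared
distance to a plane is that of \cite{NV1,NV2} and, for the frequency, of
\cite{DMSV}.
\item Measuring height from a minimal graph, and correcting that graph from scale
to scale, is an idea of Brena, De Lellis \& Franceschini \cite{BDF}. It is also
used in \cite{OAI}.
\item The identities in Section \ref{s:conical} are close to those behind the
Hardt--Simon inequality \cite{HS} and the planar frequency of \cite{KW1}. The
latter article also has a dichotomy between planar decay and closeness to a cone.
\item The entropy formulas in Section \ref{s:content} are classical in
information theory \cite{GSV,Vil}, and the covariance process behind them is that
of stochastic localization \cite{Eld}. De Philippis, Gennaioli, Pigati \& Rindler
\cite{DGPR} use entropy along the heat flow to study measures satisfying a PDE.
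\end{itemize}

\subsection{Overview of the proof}

We attach to each point $x$ and each scale $r_k=100^{-k}$ a number $w_k(x)\ge0$,
which measures how far $T$ is from being homogeneous about $x$ at that scale. We
show that $\sum_kw_k(x)$ is uniformly bounded, and that $w_k(x)$ controls the
squared distance of $x$ from suitable $(m-2)$-planes. Three observations keep the
argument short.

First, Almgren's approximation theorem, applied on very small balls, gives an
approximation over any minimal graph, with errors superlinear in the distance to
that graph (Section \ref{s:approx}). This yields a frequency inequality at each
flat scale, with no gluing of reference surfaces. The error in it is a power of
the flatness.

Second, although these errors need not be summable, the monotonicity formula for
the mass pays for them (Section \ref{s:conical}). Let $W$ be the mass ratio minus
$Q$, let $G$ be the planar height excess, and let $\theta>0$ be small. At scales
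where $G\ge W^{1-\theta}$ no frequency is needed, because
$\int dW/G\le\int W^{\theta-1}dW<\infty$. The remaining scales are so few that
the errors are summable over them. Thus we divide the scales and not the points,
and slowly decaying points need no separate theory. The planes are then found by
linear algebra (Section \ref{s:planes}).

Third, the passage from planes to a content bound is a short computation with the
entropy of the heat flow (Lemma \ref{l:entropy}). It requires no smallness, so it
replaces both the Reifenberg theorem and the covering argument.

The center manifold enters once, qualitatively and at a single point, to exclude
infinite order of contact between the sheets (Lemma \ref{l:order}).

\section{Setup and preliminary results}

\subsection{Quoted results}

We use the basic theory of minimizing currents freely \cite{Sim}. This includes
the monotonicity formula, compactness (as currents, as varifolds and of the
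supports), and the fact that a minimizing cone invariant in $m-1$ directions is
flat. If $\mathbf A$ bounds the second fundamental form of $\Sigma$, then
$\int\dv_TX\,d\|T\|=-\int X\cdot\vec H\,d\|T\|$, where $\vec H$ is normal to
$\Sigma$ and $|\vec H|\le C\mathbf A$. Moser iteration with the Sobolev
inequality of \cite{MS} gives the mean value inequality: for $F\ge0$ of class
$C^2$,
\begin{equation}\label{e:MV}
\dv_T\nabla F+\vec H\cdot\nabla F\ge-CF\ \text{ in }\B_{1/2}
\quad\Longrightarrow\quad
\sup_{\spt T\cap\B_{1/4}}F\le C\int_{\B_{1/2}}F\,d\|T\|.
\end{equation}

For the calculus of $Q$-valued maps $u=\sum_i\llbracket u_i\rrbracket$ and their
graphs $\mathbf G_u$ see \cite{DS0,DSc}. We put $\bar u=\frac1Q\sum_iu_i$ and
$\mathring u=\sum_i\llbracket u_i-\bar u\rrbracket$. Expressions such as
$|y\cdot Du-cu|^2$ are summed over the sheets.

\begin{theorem}[{\cite[Theorem 0.9, Proposition 3.22, Lemma 3.23]{DS0}}]\label{t:dir}
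A locally Dir-minimizing map $u$ on a ball of $\R^m$ is continuous, and $\bar u$
is harmonic. Either $|\mathring u|\equiv0$, or $\{|\mathring u|=0\}$ has
Hausdorff dimension at most $m-2$.
\end{theorem}

Let $S$ be an integral current without boundary in a cylinder
$B_{4s}\times\pi^\perp$, whose projection to $\pi$ is
$Q\llbracket B_{4s}\rrbracket$. Its excess measure is
\[
\e_S(U)=\|S\|(U\times\pi^\perp)-Q|U|
=\tfrac12\int_{U\times\pi^\perp}|\vec S-\vec\pi|^2\,d\|S\|.
\]

\begin{theorem}[{\cite[Proposition 3.2, Theorem 2.4]{DS1}}]\label{t:approx}
There are $C$, $\gamma_1\in(0,1)$ and $c>0$ such that the following holds for $S$
as above.
\begin{itemize}
\item[(a)] If $Cs^{-m}\e_S(B_{4s})<t<1$, there is a $C\sqrt t$-Lipschitz
$Q$-valued map on $B_{3s}$ whose graph coincides with $S$ over the set where the
uncentered maximal function of $\e_S$ is less than $t$.
\item[(b)] Let $S$ be area-minimizing in $\Sigma\ni0$, with
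$\pi\subset T_0\Sigma$ and $E:=s^{-m}\e_S(B_{4s})+s^2\mathbf A^2\le c$. Then over
$B_s$, outside a set of $\|S\|$-measure at most $CE^{1+\gamma_1}s^m$, the current
$S$ coincides with the graph of a $CE^{\gamma_1}$-Lipschitz map.
\end{itemize}
\end{theorem}

\begin{theorem}[Almgren's blow-up, \cite{DS2,DS3}]\label{t:cm}
Let $p\in\FQ(T)$. Suppose that for some plane $\pi$, as $r\downarrow0$, the set
$\spt T\cap\B_r(p)$ lies within $O(r^2)$ of $p+\pi$ and
$\mathbf E(T,\B_r(p),\pi)=O(r^2)$. Then there are a $C^3$ manifold $\mathcal M$
through $p$ with $T_p\mathcal M=\pi$, and a Lipschitz $Q$-valued normal field $N$
on $\mathcal M$ vanishing at $p$, such that:
\begin{itemize}
\item[(a)] $q+N_i(q)\in\spt T$ for all $i$ and all $q$ in a subset of
$\mathcal M$ of density one at $p$;
\item[(b)] every sequence $s_j\downarrow0$ has a subsequence, and radii
$\rho_j\in(s_j,2s_j]$, for which the maps $N(\exp_p(\rho_j\,\cdot))$ are nonzero
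and, normalized in $L^2(B_{3/2})$, converge in $L^2(B_{3/2})$ to a Dir-minimizer
with zero average.
\end{itemize}
\end{theorem}

Part (a) comes from \cite[Theorem 2.4]{DS2}. Part (b) is \cite[Corollary 5.3,
Theorem 6.2]{DS3}, in the form recorded for every flat singular point in
\cite[Section 2.1]{DSk1}. The decay hypothesis only ensures that there is a last
interval of flattening, hence a single $\mathcal M$. Indeed, in balls of radius
$C\ell$ about the origin, $T_{p,t}$ has excess $O(t^2\ell^2)$ and height
$O(t\ell^2)$. For small $t$ these are below the stopping thresholds
$C_e\mathbf m_0\ell^{2-2\delta_2}$ and $C_h\mathbf m_0^{1/2m}\ell^{1+\beta_2}$ of
\cite{DS2}, since $\mathbf m_0\ge\bar\eps^2t^{2-2\delta_2}$ in the convention of
\cite{DSk1}.

\subsection{Scales and minimal graphs}

Put $\lambda=1/100$ and $r_k=\lambda^k$. We use the weights
\[
\phi(q)=(1-|q|^2)_+^2,\qquad\psi(q)=\tfrac16(1-|q|^2)_+^3,
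\qquad\text{so that }\nabla\psi=-\phi\,q .
\]

\begin{assumption}\label{a:adm}
A small $\eta>0$ and an index $k_0$ with $r_{k_0-4}\le\eta$ are fixed. Scales
have index $k\ge k_0$. Base points $x$ are \emph{admissible}, meaning that
$\Theta(T,x)\ge Q$ and that, for all $r\le r_{k_0-4}$,
\[
\B_r(x)\subset\B_{7\sqrt m},\qquad\|T\|(\B_r(x))\le(Q+\eta)\omega_mr^m.
\]
\end{assumption}

Write $T_k=T_{x,r_k}\llcorner\B_{16}$ and $\Sigma_k=\Sigma_{x,r_k}$. A
\emph{disk} is a minimal submanifold of $\Sigma_k$ which is the graph, over the
ball $B_{17}$ of some linear $m$-plane, of a map of $C^2$ norm at most $1/100$.
We measure the distance of $T_k$ from linear $m$-planes and from disks by
\[
\delta_k(x)=r_k+\min_{\pi\subset T_x\Sigma}\ \sup_{\spt T_k}\dist(\cdot,\pi),
\qquad
h_k(x)=\inf_{M\text{ disk}}\ \sup_{\spt T_k}\dist(\cdot,M).
\]
Let $\pi_k$ attain the minimum. If $\delta_k$ is small, then by compactness and
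the bounds on the mass ratios, $T_k$ projects with multiplicity $Q$ on
$B_{15}\subset\pi_k$, suitably oriented.

The manifold $\Sigma_k$ is the graph over $T_x\Sigma=\pi_k\times\R^{\bar n}$ of a
map $\Psi$ with $\|\Psi\|_{C^{3,\kappa_0}}\le Cr_k$ on the region we use. The
surface $M_\varphi=\{(y,\varphi(y),\Psi(y,\varphi(y)))\}$ is minimal in
$\Sigma_k$ exactly when
\begin{equation}\label{e:MSS}
g^{ij}(y,\varphi,D\varphi)\,\partial_{ij}\varphi=g^0(y,\varphi,D\varphi),
\end{equation}
where $g^{ij}$ is the inverse of the induced metric and
$\|g^0\|_{C^{1,\kappa_0}}\le Cr_k$. Write this as
$\Delta\varphi=\mathcal R(\varphi)$. On the ball of radius $s\le1$ in
$C^{2,\kappa_0}$, the map $\mathcal R$ is $C(r_k+s)$-Lipschitz into
$C^{0,\kappa_0}$, and $\|\mathcal R(0)\|\le Cr_k$.

\begin{lemma}\label{l:disks}
We have $h_k\le C\delta_k$. If $\delta_k$ is small, then:
\begin{itemize}
\item[(a)] there is a solution $\varphi$ of \eqref{e:MSS} on $B_{13}$ with
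$\|\varphi\|_{C^{2,\kappa_0}}\le C\delta_k$ such that, over $B_{13}$, $\spt T_k$
lies within vertical distance $Ch_k$ of $M_\varphi$;
\item[(b)] if $\zeta:B_3\to\R^{\bar n}$ is harmonic and $|\zeta|\le C$, there is
a solution $\varphi'$ on $B_2$ with
$\|\varphi'-\varphi-h_k\zeta\|_{C^{2,\kappa_0}}\le C\delta_kh_k$.
\end{itemize}
\end{lemma}

\begin{proof}
The contraction principle gives a solution on $B_{17}$ of norm at most $Cr_k$, so
$h_k\le C\delta_k$. Now take a disk within $2h_k$ of $\spt T_k$; if $h_k=0$, take
a minimizing sequence and pass to the limit at the end. Every point of
$B_{15}\subset\pi_k$ is within $C\delta_k$ of this disk. So over $B_{15}$ the
disk is a graph $M_\varphi$, with $\|\varphi\|_{C^2}\le C$ and
$|\varphi|\le C\delta_k$. Schauder estimates for \eqref{e:MSS} give (a). For (b),
put $\varphi'=\varphi+h_k\zeta+w$ and solve
$\Delta w=\mathcal R(\varphi')-\mathcal R(\varphi)$, $w|_{\partial B_2}=0$, by
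contraction.
\end{proof}

\begin{lemma}\label{l:nested}
Let $l<k$, $|x-x'|\le r_l/4$ and $P=r_l/r_k$. Then
$\delta_k(x')\le CP\delta_l(x)$. If $P\delta_l(x)$ is small, then also
$|\pi_k(x')-\pi_l(x)|\le CP\delta_l(x)$ and $h_k(x')\le CPh_l(x)$.
\end{lemma}

\begin{proof}
For the first bound, project $\pi_l(x)$ to $T_{x'}\Sigma$. The second holds
because the support of $T_{x',r_k}$ in $\B_{16}$ is $CP\delta_l(x)$-close to both
planes and projects onto $B_{15}\subset\pi_k(x')$. For the third, the graph
$M_\varphi$ of $(x,l)$, recentered at $x'$ and dilated by $P$, restricts to a
disk.
\end{proof}

Below, $\xi^\perp$ is the component of a vector $\xi$ normal to the tangent plane
of the current.

\begin{lemma}\label{l:nonflat}
For every $\eps>0$ there is $c>0$ such that, if $\eta\le c$ and
$\delta_k\ge\eps$, then $h_k,h_{k+1}\ge c$, and there is an $(m-2)$-dimensional
subspace $V$ with
\[
\int_{\B_2}|\xi^\perp|^2\,d\|T_k\|\ge c\dist^2(\xi,V)
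\qquad\text{for all }\xi\in\R^{m+n}.
\]
\end{lemma}

\begin{proof}
As $\eta\to0$, the currents $T_k$ subconverge to a minimizing cone which is not
flat. Such a cone does not lie in a $C^1$ manifold of dimension $m$ near its
vertex. This bounds $h_k$ and $h_{k+1}$ from below. For the cone, the kernel of
the quadratic form consists of directions of invariance, so it has dimension at
most $m-2$. Hence all but the lowest $m-2$ eigenvalues of the form stay bounded
below.
\end{proof}

\section{Approximation over minimal graphs}\label{s:approx}

The errors in the next statement are superlinear in $h_k$, which may be far
smaller than the curvature of $M_\varphi$.

\begin{proposition}\label{p:model}
There is $\gamma\in(0,\frac12)$ with the following property. Let
$\delta=\delta_k$ be small, $h=h_k$, and $\varphi$ as in Lemma \ref{l:disks}.
There are a Lipschitz map $u:B_3\to\AQ(\R^{\bar n})$ and a Borel set
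$K\subset B_3$ such that:
\begin{itemize}
\item[(a)] $\|u\|_\infty+\|Du\|_{L^2}\le C$ and $\Lip(hu)\le Ch^\gamma$;
\item[(b)] $T_k=\mathbf G_f$ over $K$, where
$f_i=(\varphi+hu_i,\Psi(\cdot,\varphi+hu_i))$, and
\[
|B_3\setminus K|+\|T_k\|((B_3\setminus K)\times\pi_k^\perp)\le Ch^{2+2\gamma};
\]
\item[(c)] if $u'=u$ outside a compact subset of $B_3$, $|u'|\le b$ and
$\Lip(hu')\le bh^\gamma\le1$, then
\[
\int|Du|^2\le(1+C_b\delta^{2\gamma})\int|Du'|^2+C_b\delta^{2\gamma}.
\]
\end{itemize}
\end{proposition}

\begin{proof}
If $h=0$ take $u=Q\llbracket0\rrbracket$. Otherwise put $\pi=\pi_k$ and let $R$
be the current $T_k$ read in the chart
\[
\Xi(y,z)=(y,\varphi(y)+z,\Psi(y,\varphi(y)+z)),\qquad y\in B_{13},\ |z|<2.
\]
It is supported in $\{|z|\le Ch\}$. Masses and excesses in the chart are
Euclidean.

\step{Step 1: $R$ almost minimizes the excess.} Let $S-R$ be an integral cycle
compactly supported over a ball $B\Subset B_{13}$, and let both currents lie in
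$\{|z|\le bh\}$, where $bh\le1$. We claim that
\begin{equation}\label{e:quasi}
\e_R(B)\le(1+C\delta)\,\e_S(B)+Cb^2\delta h^2|B|.
\end{equation}
Let $g$ be the metric of $\Sigma_k$ in the chart. Then
$|g-\mathrm{Id}|+|\partial_zg|+|\partial_z^2g|\le C\delta$. Let
$\mathsf a(y,z,\mathsf p)$ be the $g$-area integrand for graphs of slope
$\mathsf p$, and consider the exact form
\[
\omega=\mathsf a(y,0,0)\,dy
+d\Big(\sum_{i,j}z^j\,\mathsf a_{\mathsf p^j_i}(y,0,0)\ e_i\lrcorner\,dy\Big).
\]
Since $\{z=0\}$ is minimal, $\dv\mathsf a_{\mathsf p}=\mathsf a_z$ at $(y,0,0)$.
So on graphs $\omega$ is the first-order Taylor polynomial of $\mathsf a$ in
$(z,\mathsf p)$. For unit simple $m$-vectors $\xi$, the function
\[
(z,\xi)\mapsto|\xi|_g-\omega(\xi)-\tfrac12|\xi-\vec\pi|^2
=(|\xi|_g-1)-(\omega-dy)(\xi)
\]
therefore vanishes with its differential at $(0,\vec\pi)$. Its $C^2$ norm is at
most $C\delta$, so it is bounded by $C\delta(|z|^2+|\xi-\vec\pi|^2)$. Now $R$
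minimizes the $g$-mass and $(S-R)(\omega)=0$. Integrating over $R$ and $S$ gives
\eqref{e:quasi}.

\step{Step 2: a Caccioppoli inequality.} We claim that
\begin{equation}\label{e:cacc}
\e_R(B_\rho(y_0))\le Ch^2\rho^{m-2}
\qquad\text{if }\rho\ge h,\ B_{2\rho}(y_0)\subset B_{12}.
\end{equation}
Center all balls at $y_0$ and let $\rho\le s<t\le2\rho$. By monotonicity, the
mass of $R$ over $B_{2\rho}$ is at most $C\rho^m$. Take $0\le\chi\le1$ vanishing
on $B_s$, equal to $1$ outside a compact subset of $B_t$, with
$|D\chi|\le2/(t-s)$. Let $S$ be the image of $R$ under $(y,z)\mapsto(y,\chi(y)z)$.
It has no excess over $B_s$. If $t-s\ge h$, the differential of this map sends
$\vec R$ to an $m$-vector $\zeta$ with
\[
|\zeta|-dy(\zeta)\le\tfrac12|\zeta-\vec\pi|^2
\le C|\vec R-\vec\pi|^2+Ch^2(t-s)^{-2}.
\]
So \eqref{e:quasi} gives
$\e_R(B_s)\le C\e_R(B_t\setminus B_s)+Ch^2(t-s)^{-2}\rho^m$. For $t-s<h$ this
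holds by the mass bound. Hole filling and the iteration lemma \cite[Chapter V,
Lemma 3.1]{Gia} give \eqref{e:cacc}.

\step{Step 3: the set of large tilt.} Put $\rho=h^{1-\gamma_1/4}$ and
$\alpha=\gamma_1^2/2$. Cover $B_4$ by balls $B_\rho(y_j)$ such that the balls
$B_{10\rho}(y_j)\subset B_5$ have bounded overlap. Let $\varpi_j$ be the tangent
plane of $M_\varphi$ at $\Xi(y_j,0)$. Over $B_{10\rho}(y_j)$, the quantities
$|\vec T_k-\vec\varpi_j|+\rho$ and $|\vec R-\vec\pi|+\rho$ are comparable at
corresponding points. Apply Theorem \ref{t:approx}(b) to $T_k$, in the cylinder
of radius $8\rho$ over $\varpi_j$ centered at $\Xi(y_j,0)$. By \eqref{e:cacc},
its parameter $E_j$ satisfies
\[
E_j\le C\rho^{-m}\e_R(B_{10\rho}(y_j))+C\rho^2\le Ch^{\gamma_1/2}.
\]
Hence the mass of $R$ over $B_4$ in the set $\{|\vec R-\vec\pi|>Ch^\alpha\}$ is
at most
\[
C\sum_j\rho^mE_j^{1+\gamma_1}
\le Ch^\alpha\e_R(B_5)+C\rho^{2+2\gamma_1}\le Ch^{2+\alpha}.
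\]

\step{Step 4: conclusion.} By Step 3, $\e_R\le Ch^{2\alpha}\mathcal L^m+\mu$ on
$B_4$, for a measure $\mu$ of mass at most $Ch^{2+\alpha}$. Put $\gamma=\alpha/4$
and apply Theorem \ref{t:approx}(a) to $R$ with $t=h^{2\gamma}$. Call the
coincidence set $K$. Truncate the map at height $Ch$ and call it $hu$. The
maximal inequality gives $|B_3\setminus K|\le Ch^{2+2\gamma}$. The bound on
$\e_R$ then gives the rest of (b).

For $u'$ as in (c), and in particular for $u$, expanding the area gives
\[
\e_{\mathbf G_{hu'}}(B_3)=\tfrac12h^2\big(1+O(b^2h^{2\gamma})\big)\int|Du'|^2.
\]
With (b) and \eqref{e:cacc} this proves (a). For (c), apply \eqref{e:quasi} to
$S=R+\mathbf G_{hu'}-\mathbf G_{hu}$.
\end{proof}

We fix one such approximation whenever $\delta_k(x)$ is small, and call it the
\emph{model} at $(x,k)$. Note that $\|f\|_\infty+\|Df\|_{L^2}\le C\delta$ and
$\Lip(f)\le C\delta^\gamma$. We set
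\[
v=\mathring u,\qquad H_k=h_k^2\int\phi|v|^2,\qquad
\sigma_{x,k}(\chi)=r_k^{m+2}h_k^2\int_{B_3}\chi(x+r_ky)\,|v(y)|^2\,dy,
\]
where $\chi$ is a function on $\R^{m+n}$ and $B_3\subset\pi_k$. Then
$H_k\le Ch_k^2$ and $|\mathring f|^2=h^2(|v|^2+O(\delta))$.

\subsection{Compactness and comparison of models}

\begin{lemma}\label{l:compact}
\emph{(a)} Along any sequence of models with $\delta\to0$, the maps $u$
subconverge in $L^2$ to a locally Dir-minimizing map.

\emph{(b)} There is $C_1$ such that for every $\tau>0$, if $\delta_k$ is small in
terms of $\tau$, then
\[
h_{k+1}^2\le C_1H_k+\tau h_k^2.
\]
\end{lemma}

\begin{proof}
(a) We may assume $u^j\to u^\infty$ in $L^2$ and
$|Du^j|^2\mathcal L^m\rightharpoonup\mu$. Let $u'$ be a competitor, equal to
$u^\infty$ outside $B_s\Subset B_3$. By truncation we may take it bounded. Given
$\epsilon>0$, choose an annulus $U=B_{s''}\setminus B_{s'}$, with $s<s'<s''<3$
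and $\mu(\overline U)<\epsilon$. Approximate $u'$ in $L^2$ and in energy by
bounded Lipschitz maps, so slowly that the $j$-th one obeys the Lipschitz bound
of Proposition \ref{p:model}(c). Join it to $u^j$ across $U$ with a fixed cutoff,
using Almgren's embedding of $\AQ$ and the Lipschitz retraction onto its image.
The energy in $U$ is at most $C\epsilon+o(1)$. So Proposition \ref{p:model}(c)
gives $\int_{B_s}|Du^\infty|^2\le\int_{B_s}|Du'|^2+C\epsilon$.

(b) It suffices to show $h_{k+1}^2\le CH_k+o(h_k^2)$ along a sequence as in (a).
Apply Lemma \ref{l:disks}(b) to the harmonic average $\zeta$ of $u^\infty$. Put
$M=M_{\varphi'}$ and $F=\frac12\dist^2(\cdot,M)$. By Proposition \ref{p:model}(b),
\[
\int_{\B_{1/2}}F\,d\|T_k\|
\le Ch_k^2\int_{B_{1/2}}\big(|v|^2+|\bar u-\zeta|^2\big)+o(h_k^2)
\le CH_k+o(h_k^2).
\]
As in \cite{BDF}, $F$ is a subsolution. Indeed, $\nabla F$ is the displacement
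from the nearest point of $M$, and
$\nabla^2F=\p_M^\perp-\nabla F\cdot\mathrm{II}_M+O(F)$, where $\p$ denotes
tangential projection. Therefore
\[
\dv_T\nabla F\ge\tfrac12|\p_T-\p_M|^2-\nabla F\cdot\vec H_M
-C|\nabla F||\p_T-\p_M|-CF .
\]
Both $\vec H_M$ and $\vec H$ are normal to $\Sigma_k$, and $\nabla F$ is a chord
of $\Sigma_k$. So their products with $\nabla F$ are $O(F)$, and \eqref{e:MV}
applies. Finally $16\lambda<1/4$, and $\lambda^{-1}M$ restricts to a disk at the
index $k+1$.
\end{proof}

\begin{lemma}\label{l:compare}
In the setting of Lemma \ref{l:nested}, let $P\delta_l(x)$ be small. If $\chi$
vanishes outside $\B_{r_k}(x')$ and $\Lip(\chi)\le1/r_k$, then
\[
|\sigma_{x,l}(\chi)-\sigma_{x',k}(\chi)|
\le Cr_l^{m+2}h_l(x)^2\,(P\delta_l(x))^\gamma .
\]
\end{lemma}

\begin{proof}
We may assume $\chi\ge0$. Work in the original coordinates, and put
$\epsilon=(P\delta_l(x))^\gamma$ and $\hat h=r_lh_l(x)$. Let $\Gamma$ and
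$\Gamma'$ be the graphs of $\bar f$ in the models at $(x,l)$ and $(x',k)$. By
Lemma \ref{l:nested}, in $\B_{2r_k}(x')$ both are $C\epsilon$-Lipschitz graphs
over either model plane. In that ball $\spt T$ lies within $C\hat h$ of both
graphs, and within $C\epsilon r_k$ of both planes.

Let $\Gamma''\in\{\Gamma,\Gamma'\}$ be the graph of $g$ over $x+\pi_l(x)$.
Distance and vertical distance to $\Gamma''$ agree up to a factor
$1+O(\epsilon)$. So Proposition \ref{p:model}(b) gives
\[
\int\chi\dist^2(\cdot,\Gamma'')\,d\|T\|
=\int_{x+\pi_l(x)}\chi\sum_i|f_i-g|^2+O(\epsilon\hat h^2r_l^m).
\]
The sum is smallest when $g=\bar f$, and then equals $|\mathring f|^2$. Up to the
stated error, $\sigma_{x,l}(\chi)$ is therefore the smaller of the two numbers
$\int\chi\dist^2(\cdot,\Gamma'')\,d\|T\|$. The same argument over the other plane
shows this for $\sigma_{x',k}(\chi)$.
\end{proof}

\subsection{A discrete frequency inequality}

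Define
\[
\nu_k=\log\frac{H_k}{H_{k+1}},\qquad
d_k=\min_{c\in\R}\int_{B_{1/2}}|y\cdot Dv-cv|^2,
\]
and let $c_k$ attain the minimum. In the model at $(x,k)$ put $v_s(y)=v(sy)/s$
and $H(s)=\int\phi|v_s|^2$. Lemma \ref{l:compare} and differentiation give
\begin{equation}\label{e:H}
H_{k+i}=h_k^2\big(H(\lambda^i)+O_i(\delta_k^\gamma)\big),\qquad
sH'(s)=2\int\phi\,v_s\cdot(y\cdot Dv_s-v_s).
\end{equation}

\begin{lemma}\label{l:freq}
Suppose that $0<h_k^2\le\Lambda H_k$ and that $\delta_k$ is small in terms of
$\Lambda$. Then $H_{k+1},H_{k+2}>0$, $|\nu_k|+|c_k|\le C_\Lambda$, and
\[
C_\Lambda^{-1}d_k\le\nu_k-\nu_{k+1}+C_\Lambda\delta_k^\gamma .
\]
\end{lemma}

\begin{proof}
Constants may depend on $\Lambda$, and $\epsilon=\delta_k^\gamma$. By Lemma
\ref{l:compact}(a) and Theorem \ref{t:dir}, a limit of such maps $v$ vanishes on
no ball. So $H(s)\ge c$ on $[\lambda^2,1]$. With \eqref{e:H} this proves all but
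the last claim.

The maps $(1+t\chi)v$ and $v\circ(\mathrm{id}+tX)$ have zero average, and
$|Du|^2=Q|D\bar u|^2+|Dv|^2$. Add $\bar u$ to them and use Proposition
\ref{p:model}(c) with $t=\pm\epsilon$. This shows that the outer and inner
variations of $\int|Dv|^2$ are $O(\epsilon)$, for $\chi$ and $X$ bounded in $C^1$
and supported in $\overline B_1$. For $s\in[\lambda^2,1]$ put
\[
D=\int\psi|Dv_s|^2,\quad J=\int\phi\,v_s\cdot(y\cdot Dv_s),\quad
E=\int\phi\,|y\cdot Dv_s|^2,\quad I=\frac DH.
\]
The variations of $v_s$ with $\chi=\psi$ and $X=\psi y$ give $D=J+O(\epsilon)$
and $sD'=2E-2D+O(\epsilon)$. Also $sH'=2J-2H$. As in Almgren's computation, it
follows that $s(\log H)'=2(I-1)+O(\epsilon)$ and
\[
sI'=\frac2H(E-IJ)+O(\epsilon)
=\frac2H\int\phi\,|y\cdot Dv_s-Iv_s|^2+O(\epsilon).
\]
So $I'\ge-C\epsilon$ throughout, and $I'\ge cd_k-C\epsilon$ on
$[\frac34,\frac78]$. By \eqref{e:H},
\[
\nu_k-\nu_{k+1}
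=2\int_\lambda^1\big(I(s)-I(\lambda s)\big)\frac{ds}s+O(\epsilon)
\ge cd_k-C\epsilon .\qedhere
\]
\end{proof}

\section{Conical and non-conical scales}\label{s:conical}

Fix an admissible $x$ and write $\partial=r\frac d{dr}$. Testing the first
variation with $\chi(q)q$ gives
\begin{equation}\label{e:dilate}
\partial\int\chi\,d\|T_{x,r}\|=-\int q^\perp\cdot\nabla\chi\,d\|T_{x,r}\|+O(r)
\end{equation}
for $\chi\in C^1$ supported in $\overline\B_1$ with $|\chi|\le1$. For a suitable
constant $C_0$, the function
\[
W(r)=\int\psi\,d\|T_{x,r}\|-Q\int_{\R^m}\psi+C_0r
\]
therefore satisfies $\partial W\ge r+\int\phi|q^\perp|^2\,d\|T_{x,r}\|$. Since
$x$ is admissible, $r\le W(r)\le C\eta$. With $W_k=W(r_k)$ we also get
\begin{equation}\label{e:a}
a_k:=\int_{\B_2}|q^\perp|^2\,d\|T_k\|\le C(W_{k-1}-W_k).
\end{equation}
The planar height excess is
\[
G_\pi(r)=\int\phi\dist^2(\cdot,\pi)\,d\|T_{x,r}\|,\qquad
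G_k=\min_{\pi\subset T_x\Sigma}G_\pi(r_k).
\]
Clearly $G_{k+1}\le CG_k$ and $G_k\le C\delta_k^2$.

\begin{lemma}\label{l:GW}
For every $k$,
\begin{align}
\delta_k^2&\le C(G_{k+1}+W_{k-2}),\label{e:G1}\\
G_k-G_{k+1}&\ge W_{k+1}-C\delta_k^{2+\gamma}-Cr_k.\label{e:G2}
\end{align}
\end{lemma}

\begin{proof}
Integrals are taken over $\B_2$ against $\|T_{x,r}\|$, and $z=\p_\pi^\perp q$. By
\eqref{e:dilate},
\begin{equation}\label{e:dG}
\partial G_\pi=-2\int\phi\,z\cdot q^\perp
+4\int(1-|q|^2)_+|z|^2|q^\perp|^2+O(r).
\end{equation}
By \eqref{e:a}, $\partial G_\pi\le G_\pi+CW_{k-2}$ on $[r_{k+1},r_{k-1}]$. Hence
$G_{k-1}\le C(G_{k+1}+W_{k-2})$. Applying \eqref{e:MV} to $T_{k-1}$ with
$F=|z|^2+r_k^2$ gives $\delta_k^2\le C(G_{k-1}+r_k^2)$. This proves \eqref{e:G1}.

Inequality \eqref{e:G2} is trivial unless $\delta=\delta_k$ is small. Let $\pi$
be optimal for $G_k$, so that $|\pi-\pi_k|\le C\delta$. Let $r\in[r_{k+1},r_k]$
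and $J=\langle\vec T,\vec\pi\rangle$. Proposition \ref{p:model} gives
\[
|z|\le C\delta,\qquad\int(1-J)\le C\delta^2,\qquad
\int(1-J)^2\le C\delta^{2+\gamma}.
\]
We have $Q\int_{\R^m}\psi=\int\psi(q-z)J$ and
$\psi(q)-\psi(q-z)=-\frac12\phi|z|^2+O(|z|^4)$. Therefore
\[
2W=2\int\psi(1-J)-\int\phi|z|^2+O(\delta^4+r).
\]
The first variation with the field $\psi z$ gives
\[
-\int\phi\,z\cdot q^\perp=\int\psi\tr(\p_T\p_\pi^\perp)-\int\phi|z|^2+O(r).
\]
In terms of principal angles,
$\tr(\p_T\p_\pi^\perp)=\sum\sin^2\vartheta_i\ge1-J^2=2(1-J)-(1-J)^2$. So
\eqref{e:dG} yields $\partial G_\pi\ge4W-C\delta^{2+\gamma}-Cr$. Integrate, and
use $G_{k+1}\le G_\pi(r_{k+1})$.
\end{proof}

We now divide the scales. Put $\theta=\gamma/4$. For each $t\in\{2^{-j}\}$
consider the interval of indices
\[
\mathcal J_t=\{k\ge k_0:\ t/2<W_{k-2}\le t\}.
\]
It is empty unless $t\le C\eta$. Let $\mathcal N_t$ consist of the first
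$k\in\mathcal J_t$ with $G_k\le t^{1-\theta}$, if there is one, and all later
indices of $\mathcal J_t$. An index is \emph{conical} for $x$ if it lies in no
$\mathcal N_t$. Thus
\begin{equation}\label{e:con}
W_{k-2}^{1-\theta}\le G_k\le C\delta_k^2\qquad\text{for conical }k.
\end{equation}

\begin{lemma}\label{l:few}
We have $\#\mathcal N_t\le Ct^{-\theta}$, and $\delta_k^2\le Ct^{1-\theta}$ on
$\mathcal N_t$. Consequently
\[
\sum_{k\text{ non-conical}}\delta_k^\gamma\le C\eta^{\gamma/8}.
\]
\end{lemma}

\begin{proof}
On $\mathcal J_t$ we have $r_k\le t$ and, by \eqref{e:G1},
$\delta_k^2\le C(G_k+t)$. After a bounded number of steps in $\mathcal N_t$, the
term $Cr_k$ in \eqref{e:G2} is at most $t/8$, while still
$G_k\le Ct^{1-\theta}$. This bound on $G_k$ makes the other error term at most
$t/8$, because $(1-\theta)(1+\gamma/2)>1$ and $t\le C\eta$. So from then on, by
induction, $G_{k+1}\le G_k-t/4$ as long as $k+3\in\mathcal J_t$. This can happen
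at most $Ct^{-\theta}$ times. In the last three steps $G_k$ grows by at most a
constant factor. The sum is bounded as claimed because
$(1-\theta)\gamma/2-\theta\ge\gamma/8$.
\end{proof}

\begin{lemma}\label{l:conical}
If $k$ is conical, then $\delta_k\le C\delta_{k+1}$ and $\delta_k\le Ch_k$. There
are $\eps_0$ and $\Lambda_*$ such that, if moreover $\delta_k\le\eps_0$, then
\[
0<h_k^2\le\Lambda_*H_k,\qquad|\nu_k|\le C\delta_k^\theta\le1.
\]
\end{lemma}

\begin{proof}
By \eqref{e:con}, $W_{k-2}\le C\eta^\theta\delta_k^2$. So \eqref{e:G1} gives
$\delta_k^2\le CG_{k+1}\le C\delta_{k+1}^2$. If $\delta_k>\eps_0$, Lemma
\ref{l:nonflat} gives $\delta_k\le Ch_k$. Now let $\delta_k$ be small. By
\eqref{e:con} and \eqref{e:a}, $r_k+a_k+a_{k+1}\le C\delta_k^{2+2\theta}$. At a
point $q=(y,f_i(y))$ of a graph of small slope, for any
$\xi=(\xi',\xi'')\in\R^m\times\R^n$,
\begin{equation}\label{e:normal}
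|(y-\xi')\cdot Df_i-f_i+\xi''|\le2|(q-\xi)^\perp| .
\end{equation}
So the models at $k$ and $k+1$ both satisfy
\begin{equation}\label{e:onehom}
\int_{B_1}|y\cdot Df-f|^2\le C\delta_k^{2+2\theta}.
\end{equation}

We claim that $h_{k+1}\ge c\delta_k$. Otherwise take a sequence with
$\delta_k\to0$ and $h_{k+1}/\delta_k\to0$. In the model at $k+1$, the maps
$\varphi/\delta_k$ subconverge in $C^2$. By \eqref{e:onehom} the limit is
$1$-homogeneous on $B_1$, hence linear there. Then $G_{k+1}=o(\delta_k^2)$, a
contradiction.

Lemma \ref{l:compact}(b) with a small fixed $\tau$ now gives
$\delta_k^2\le CH_k\le Ch_k^2\le C\delta_k^2$. Subtracting the average in
\eqref{e:onehom} gives $\int_{B_1}|y\cdot Dv-v|^2\le C\delta_k^{2\theta}$ in the
model at $k$. The bound on $\nu_k$ follows from \eqref{e:H}.
\end{proof}

Define the homogeneity defect
\[
w_k(x)=\begin{cases}
a_k/\delta_k^2&\text{if $k$ is conical},\\
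d_k+\delta_k^\gamma&\text{otherwise}.
\end{cases}
\]
Given $\Lambda_0\ge\Lambda_*$, call $k_1$ a \emph{starting index} for $x$ if it
is conical, or if it is non-conical and $0<h_{k_1}^2\le\Lambda_0H_{k_1}$.

\begin{proposition}\label{p:sum}
Let $\eta$ be small in terms of $\Lambda_0$, and let $k_1$ be a starting index
for $x$. With constants $\Lambda$ and $C$ depending on $\Lambda_0$, the following
holds for $k\ge k_1$.
\begin{itemize}
\item[(a)] If $\delta_k\le\eps_0$, then $0<h_k^2\le\Lambda H_k$ and
$-1\le\nu_k\le C$.
\item[(b)] $h_k\le Ch_{k+1}$.
\item[(c)] $\sum_{k\ge k_1}w_k(x)\le C$.
\end{itemize}
\end{proposition}

\begin{proof}
For conical $k$, (a) is Lemma \ref{l:conical}. By \eqref{e:a} and \eqref{e:con},
\[
w_k\le C\,\frac{W_{k-1}-W_k}{W_{k-1}^{1-\theta}}\le C(W_{k-1}^\theta-W_k^\theta),
\]
so conical indices contribute a bounded amount to (c).

Let $[i,j]$, with $j\le\infty$, be a maximal interval of non-conical indices
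$\ge k_1$. Put $i'=i$ if $i=k_1$, and $i'=i-1$ otherwise. In the second case $i'$
is conical and $\delta_{i'}\le C\delta_i$. In both cases
$0<h_{i'}^2\le\Lambda_0H_{i'}$, so $\nu_{i'}\le\bar\nu=\bar\nu(\Lambda_0)$ by
Lemma \ref{l:freq}. Set $\Lambda=\max\{\Lambda_0,(C_1+1)e^{\bar\nu+1}\}$.

Suppose that $0<h_l^2\le\Lambda H_l$ for $i'\le l\le k$, where $k\le j$. Lemmas
\ref{l:freq} and \ref{l:few} give
$\nu_k\le\bar\nu+C_\Lambda\eta^{\gamma/8}\le\bar\nu+1$. Lemma \ref{l:compact}(b)
with $\tau=1/\Lambda$ then gives
\[
h_{k+1}^2\le(C_1+1)H_k\le\Lambda H_{k+1},
\]
and $h_{k+1}>0$ since $H_{k+1}>0$. By induction, the upper bounds in (a) and the
conclusion of Lemma \ref{l:freq} hold on $[i',j]$.

If $j<\infty$, then $j+1$ is conical and $|\nu_{j+1}|\le C\delta_j^\theta$. If
$j=\infty$, then $H_k\le C\delta_k^2\to0$, so $\limsup\nu_k\ge0$; put
$\delta_\infty=0$. Summing Lemma \ref{l:freq} from $k$ to $j$ gives, in both
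cases,
\[
C^{-1}\sum_{l=k}^jd_l\le\nu_k+C\delta_j^\theta+C\sum_{l=k}^j\delta_l^\gamma .
\]
For small $\eta$ this shows $\nu_k\ge-1$ and completes (a).

Now take $k=i'$ and add over all the intervals. Except for an interval starting at
$k_1$, we have $\nu_{i'}\le C\delta_i^\theta$. Each $\mathcal N_t$ is an
interval, so it contains at most one left and one right endpoint. The endpoint
terms therefore add up to at most $\bar\nu+C\sum_tt^{\theta(1-\theta)/2}\le C$.
With Lemma \ref{l:few} this proves (c).

Finally, (b) follows from (a) and $H_{k+1}\le Ch_{k+1}^2$ if $\delta_k\le\eps_0$,
and from Lemma \ref{l:nonflat} otherwise.
\end{proof}

\section{Approximation by \texorpdfstring{$(m-2)$}{(m-2)}-planes}\label{s:planes}

In this section $\Sf$ is a set of admissible points, each with a starting index
at most $k_1$. Constants, and the smallness of $\eta$, depend on $\Lambda_0$.

\begin{proposition}\label{p:planes}
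For every $x'\in\Sf$ and $k>k_1$ there is an affine $(m-2)$-plane $L_{x',k}$ such
that
\[
\dist^2(x,L_{x',k})\le Cr_k^2\,(r_l/r_k)^C\,w_l(x)
\]
whenever $x\in\Sf$, $k_1<l<k$ and $|x-x'|\le r_l/4$.
\end{proposition}

The codimension two comes from the following lemma.

\begin{lemma}\label{l:tests}
There is $\eps_1>0$ with the following property. If $x'\in\Sf$, $k\ge k_1$ and
$\delta_k(x')<\eps_1$, there are $\chi_1,\chi_2\in C_c^\infty(B_{1/2})$ with
$\|\chi_j\|_{C^2}\le C$ and $\int\chi_j|v|^2=0$, for which the two vectors
$b_j=\int|v|^2\nabla\chi_j$ are orthonormal.
\end{lemma}

\begin{proof}
It suffices to find such functions along a subsequence of any sequence with
$\delta_k\to0$. Let $v^\infty$ be the limit of $v$ from Lemma \ref{l:compact}. By
Proposition \ref{p:sum}(a) and \eqref{e:H}, it is nontrivial and its height
satisfies $H(\lambda^i)\le Ce^i$ for all $i$. Since $v^\infty$ is continuous and
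$\lambda^{-2}>e$, it vanishes at $0$.

Put $U=|v^\infty|^2$ and consider the linear map
\[
C_c^\infty(B_{1/2})\to\R\times\R^m,\qquad
\chi\mapsto\Big(\int\chi U,\int U\nabla\chi\Big).
\]
If $(c,\xi)$ is orthogonal to its image, then $\partial_\xi U=cU$ in $B_{1/2}$.
So $U$ vanishes on $\R\xi\cap B_{1/2}$. By Theorem \ref{t:dir}, these $\xi$ form
a space of dimension at most $m-2$, and $\xi$ determines $c$. The image thus has
dimension at least $3$.

Choose $\chi_0$ with $\int\chi_0U=1$, and $\chi_1,\chi_2$ with $\int\chi_jU=0$
and with $\int U\nabla\chi_j$ independent. Far along the sequence, linear
combinations of these three functions with bounded coefficients have the required
properties.
\end{proof}

\begin{proof}[Proof of Proposition \ref{p:planes}]
Put $P=r_l/r_k$, $h=h_k(x')$ and $\delta=\delta_k(x')$. First,
\begin{equation}\label{e:poly}
h_l(x)\le CP^Ch .
\end{equation}
Indeed, $h_l(x)\le Ch_{l-1}(x')$. This follows from Lemma \ref{l:nested} if
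$\delta_{l-1}(x')$ is small, and from Lemma \ref{l:nonflat} otherwise. Then
iterate Proposition \ref{p:sum}(b).

\step{Step 1: the plane.} Work in the coordinates of $T_k=T_{x',r_k}\llcorner\B_{16}$.
We construct an affine $(m-2)$-plane $L$ with $\dist(0,L)\le C$ and
\begin{equation}\label{e:L}
\dist^2(\xi,L)\le Ch^{-2}\int_{\B_2}|(q-\xi)^\perp|^2\,d\|T_k\|(q)
\qquad\text{for all }\xi\in\R^{m+n}.
\end{equation}
If $\delta\ge\eps_1$, let $\xi_0$ minimize the integral and put $L=\xi_0+V$, with
$V$ from Lemma \ref{l:nonflat}. By orthogonality the integral is at least
$\int_{\B_2}|(\xi-\xi_0)^\perp|^2\ge c\dist^2(\xi,L)$. This gives both
properties.

If $\delta<\eps_1$, use the model at $(x',k)$ and write
$\xi=(\xi',\xi'')\in\pi_k\times\pi_k^\perp$. Define an affine map
$A=(A_0,A_1,A_2):\R^{m+n}\to\R^n\times\R^2$ by
\begin{align*}
A_0(\xi)&=\frac1{|K\cap B_1|}\int_{K\cap B_1}
\big((y-\xi')\cdot D\bar f-\bar f+\xi''\big),\\
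A_j(\xi)&=2\int_K\chi_j\,v\cdot\big((y-\xi')\cdot Dv-v\big),\qquad j=1,2 .
\end{align*}
The average and the average-free part of \eqref{e:normal} show that $|A(\xi)|^2$
is bounded by the right side of \eqref{e:L}. Next use $|B_3\setminus K|\le Ch^2$,
integrate by parts, and recall that $\int\chi_j|v|^2=0$. Up to affine errors of
size $C\delta(1+|\xi|)$,
\begin{equation}\label{e:A}
A_0(\xi)\approx\xi'',\qquad
A_j(\xi)\approx-\int|v|^2(y-\xi')\cdot\nabla\chi_j .
\end{equation}
So $|A(0)|\le C$, and the linear part of $A$ is $C\delta$-close to
$\xi\mapsto(\xi'',b_1\cdot\xi',b_2\cdot\xi')$. For small $\eps_1$, the set
$L=\{A=0\}$ is therefore an $(m-2)$-plane, and $\dist(\xi,L)\le2|A(\xi)|$.

From now on $\xi=(x-x')/r_k$, so $|\xi|\le P$. We must show that
$\dist^2(\xi,L)\le CP^Cw_l(x)$.

\step{Step 2: $l$ is conical for $x$.} The integral in \eqref{e:L} is at most
$P^{m+2}a_l(x)$. By Lemma \ref{l:conical} and \eqref{e:poly},
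$\delta_l(x)\le CP^Ch$. The claim follows.

\step{Step 3: $l$ is not conical for $x$.} Here $w_l(x)\ge\delta_l(x)^\gamma$ and
$\dist(\xi,L)\le CP$. So we may assume that $P\delta_l(x)$ is small. Then
$\delta\le CP\delta_l(x)<\eps_1$, and it suffices to bound the right sides of
\eqref{e:A}. Since $x'$ is within $r_l\delta_l(x)$ of $x+\pi_l(x)$, Lemma
\ref{l:nested} gives $|\xi''|\le CP^2\delta_l(x)$.

Extend $\chi_j$ constantly in the normal directions near $\pi_k(x')$ and cut it
off inside $\B_1$. Call the result $\chi$, in the original coordinates, and put
\[
\tilde\chi(q)=(q-x)\cdot\nabla\chi(q)+(m+2c_l(x))\,\chi(q).
\]
This function vanishes outside $\B_{r_k}(x')\subset\B_{r_l/2}(x)$. By Lemma
\ref{l:freq}, $\Lip(\tilde\chi)\le CP/r_k$. Let $\tilde v$ be the average-free
map of the model at $(x,l)$. Integration by parts gives
\[
\sigma_{x,l}(\tilde\chi)=-2r_l^{m+2}h_l(x)^2\int\chi(x+r_ly)\,
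\tilde v\cdot\big(y\cdot D\tilde v-c_l(x)\tilde v\big),
\]
and the last integral is at most $Cd_l(x)^{1/2}$ in absolute value. Since
$\int\chi_j|v|^2=0$, we also have
\[
\sigma_{x',k}(\tilde\chi)=r_k^{m+2}h^2\int|v|^2(y-\xi')\cdot\nabla\chi_j .
\]
Lemma \ref{l:compare} and \eqref{e:poly} now yield
$|A(\xi)|\le CP^C(d_l(x)^{1/2}+\delta_l(x)^\gamma)$, as required.
\end{proof}

\section{Minkowski content bounds}\label{s:content}

\subsection{From planes to content}

\begin{lemma}\label{l:entropy}
Let $\Sf\subset\R^d$ be bounded. Suppose that for all $x'\in\Sf$ and $k\ge k_2$
we are given an affine $\ell$-plane $L_{x',k}$ and a number $\beta_k(x')\ge0$.
Suppose that for some $A$ and all $x,x'\in\Sf$,
\[
\dist^2(x,L_{x',k})\le r_k^2\Big(1+\frac{|x-x'|}{r_k}\Big)^A\beta_k(x),
\qquad\sum_{k\ge k_2}\beta_k(x)\le A .
\]
Then $|\B_\rho(\Sf)|\le C\rho^{d-\ell}$ for $\rho\le1$, where $C$ depends on
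$d,A,k_2$ and $\operatorname{diam}\Sf$.
\end{lemma}

\begin{proof}
Let $\rho\le r_{k_2}$, and let $x_1,\dots,x_N\in\Sf$ be $\rho$-separated. It
suffices to show $N\le C\rho^{-\ell}$. Put
\[
\Gamma_t(z)=(2\pi t)^{-d/2}e^{-|z|^2/2t},\qquad
g=\frac1N\sum_i\Gamma_t(\cdot-x_i),\qquad
\mathcal E(t)=-\int g\log g .
\]
Since $\partial_tg=\frac12\Delta g$, integration by parts and Bochner's formula
give the classical identities
\[
\mathcal E'=\frac12\int g|\nabla\log g|^2=-\frac12\int g\,\Delta\log g,
\qquad
\mathcal E''=-\frac12\int g\,|\nabla^2\log g|^2 .
\]
Direct differentiation gives $t\nabla^2\log g(z)=\mathsf C(z)-\mathrm{Id}$. Here
$t\,\mathsf C(z)$ is the covariance matrix of the points $x_i$ under the
probabilities $p_i(z)=\Gamma_t(z-x_i)/(Ng(z))$. In particular
$0\le t\mathcal E'\le d/2$.

Let $r_{k+1}<\sqrt t\le r_k$. Given $z$, let $x'$ be the first of the points
$x_i$ nearest to $z$, and let $L=L_{x',k}$. Then $|x_i-x'|\le2|x_i-z|$ for all
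$i$. If $e_1,\dots,e_{d-\ell}$ is an orthonormal basis of the directions normal
to $L$, then
\[
|\mathrm{Id}-\mathsf C|^2\ge\sum_j(1-e_j\cdot\mathsf Ce_j)^2
\ge d-\ell-2\sum_je_j\cdot\mathsf Ce_j
\ge d-\ell-\frac2t\sum_ip_i\dist^2(x_i,L).
\]
By hypothesis, $\dist^2(x_i,L)\le Ct(1+|x_i-z|/\sqrt t)^A\beta_k(x_i)$. Multiply
by $g/2$ and integrate in $z$. Gaussians have finite moments, so
\[
t(\mathcal E-t\mathcal E')'=-t^2\mathcal E''
\ge\frac{d-\ell}2-\frac CN\sum_i\beta_k(x_i).
\]
Integrating against $dt/t$ from $\rho^2$ to $r_{k_2}^2$ gives
\[
\mathcal E(r_{k_2}^2)-\mathcal E(\rho^2)\ge(d-\ell)\log(1/\rho)-C .
\]
Now $\mathcal E(r_{k_2}^2)\le C$, because $g$ has bounded variance. At time
$\rho^2$ the separation gives $g\le C/(N\rho^d)$, so
$\mathcal E(\rho^2)\ge\log(N\rho^d)-C$. Hence $\log N\le\ell\log(1/\rho)+C$.
\end{proof}

\subsection{Finite order of contact and conclusion}

It remains to find starting indices. This is the only place where we use that a
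point is singular.

\begin{lemma}\label{l:order}
If $p\in\Sing(T)$ and $\Theta(T,p)=Q$, there is $\Lambda_1$ such that
$h_{k-1}(p)<\Lambda_1h_{k+2}(p)$ for infinitely many $k$.
\end{lemma}

\begin{proof}
Otherwise $h_k=O(r_k^A)$ for every $A$. The point $p$ is admissible for every
$\eta$, once $k_0$ is large. So Lemma \ref{l:nonflat} gives $\delta_k\to0$.

Let $M_k$ be the graph of Lemma \ref{l:disks}(a), in the original coordinates. In
$\B_{2r_{k+1}}(p)$, the surfaces $M_k$ and $M_{k+1}$ are graphs over one plane.
They are $Cr_kh_k$-close, and their $C^{2,\kappa_0}$ norms are at most
$Cr_k^{-2}$. By interpolation, their $C^2$ distance is $O(r_k^A)$ for every $A$.
So the curvatures of $M_k\cap\B_{r_k}(p)$ are uniformly bounded, and
$\delta_k=O(r_k)$. By Lemma \ref{l:nested}, $\pi_k=\pi+O(r_k)$ for some plane
$\pi$. With Proposition \ref{p:model}, this verifies the hypotheses of Theorem
\ref{t:cm}.

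Let $F(s)$ be the integral of $|N|^2$ over the geodesic ball of radius $s$ about
$p$ in $\mathcal M$. By Theorem \ref{t:dir}, the limits in Theorem \ref{t:cm}(b)
do not vanish on $B_{1/4}$. Hence $\liminf_{s\downarrow0}F(s/2)/F(s)>0$, and
$F(s)\ge s^{2A_0}$ for some $A_0$ and all small $s$.

The limits have zero average. So along radii $\rho_j\downarrow0$ we have
$|\mathring N|\ge c\rho_j^{A_0}$ on a fixed fraction of the ball of radius
$\rho_j$. By Theorem \ref{t:cm}(a), $\spt T\cap\B_{C\rho_j}(p)$ then contains two
points of one normal fiber of $\mathcal M$, at distance at least
$c\rho_j^{A_0}$. This fiber is almost orthogonal to $\pi$. But both points lie
within $O(\rho_j^{A_0+1})$ of a graph $M_k$ of small slope over $\pi$, a
contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:main}]
Let $\eta_0$ be a value of $\eta$ for which Propositions \ref{p:sum} and
\ref{p:planes} hold with $\Lambda_0=\Lambda_*$. By compactness, it suffices to
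bound the content of a neighborhood $\Sf$ of a given point $p$ in $Z$. If
$\Theta(T,p)<Q+\eta$, then by monotonicity all points of $Z$ near $p$ are
admissible for some $k_0$. We claim that, for suitable $\Lambda_0$, $\eta$ and
$k_1$, all these points close enough to $p$ have a starting index at most $k_1$.

\step{Case $\Theta(T,p)>Q$.} Take $\Lambda_0=\Lambda_*$ and $\eta=\eta_0$. Here
$W_k(p)\ge2t_0$ for all $k$ and some $t_0>0$. By Lemma \ref{l:few}, an admissible
point has at most $N_0=N_0(t_0)$ non-conical indices with $W_{k-2}\ge t_0$. Put
$k_1=k_0+N_0$. By continuity, $W_{k_1}(x)\ge t_0$ for $x$ near $p$. So each such
$x$ has a conical index at most $k_1$.

\step{Case $\Theta(T,p)=Q$.} Take $\Lambda_1$ from Lemma \ref{l:order}, and put
$\Lambda_0=\max\{\Lambda_*,C_2\Lambda_1^2\}$ for a large constant $C_2$. Choose
$\eta$ small in terms of $\Lambda_0$, then $k_0$, and then an index
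$k_1\ge k_0+2$ as in Lemma \ref{l:order}. Let $|x-p|\le r_{k_1+2}$. If $k_1$ is
conical for $x$, we are done. Otherwise $\delta_{k_1}(x)$ is small by Lemma
\ref{l:few}, and so is $\delta_{k_1-2}(x)$ by \eqref{e:G1}. Lemma \ref{l:nested}
then gives
\[
h_{k_1}(x)\le Ch_{k_1-1}(p)<C\Lambda_1h_{k_1+2}(p)
\le C\Lambda_1h_{k_1+1}(x)\le C\Lambda_1h_{k_1}(x).
\]
In particular $h_{k_1}(x)>0$. Lemma \ref{l:compact}(b) with
$\tau=c\Lambda_1^{-2}$ gives $h_{k_1}^2\le C_2\Lambda_1^2H_{k_1}$ at $x$. The
claim is proved.

\smallskip
Shrink $\Sf$ so that its diameter is at most $r_{k_1+1}/4$. Given $x,x'\in\Sf$
and $k\ge k_1+2$, let $l$ be the largest index less than $k$ with
$|x-x'|\le r_l/4$. Then $l>k_1$ and $r_l/r_k\le400(1+|x-x'|/r_k)$. By
Propositions \ref{p:planes} and \ref{p:sum}(c), Lemma \ref{l:entropy} applies
with $d=m+n$, $\ell=m-2$ and
\[
\beta_k(x)=C\sum_{k_1<l<k}\frac{r_k}{r_l}\,w_l(x).
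\]
It gives $|\B_r(\Sf)|\le Cr^{n+2}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:CS}]
For $x\in\overline\B_1$, the hypotheses on the projection and the excess give
$\|T\|(\B_1(x))\le Q\omega_m+C\eps^2$. By monotonicity,
$\Theta(T,x)\le Q+C\eps<Q+\eta_0$. So Theorem \ref{t:main} applies to the compact
set
\[
Z=\Sing(T)\cap\{\Theta(T,\cdot)\ge Q\}\cap\overline\B_1\supset\FQ(T)\cap\B_1 .
\]
For every $r\le1$, this set is therefore covered by $Cr^{2-m}$ balls of radius
$r$. Hence its $\mathcal H^{m-2}$ measure is finite.
\end{proof}

\end{document}
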